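\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sym}{\mathbb{S}_N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dv}{div}
\title{Ordered Spectral Smoothers and the Price of Nonlinear Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear smoothers can be aggregated without sample splitting at an at most logarithmic cost in risk. We show that this fails for least squares estimators with convex penalties, and we find the exact order of the cost for the nuclear norm. When a symmetric $N\times N$ matrix is observed in Gaussian noise of level $\sigma$, no method can mimic the better of two given soft thresholding estimators with a remainder smaller than $c\sigma^2N^{1/4}$. Conversely, $Q$-aggregation mimics the best member of any finite ordered family of spectral smoothers with the remainder $C\sigma^2N^{1/4}$, whatever the matrix and the size of the family.
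\end{abstract}

\section{Introduction and main results}

We observe
\begin{equation}\label{model}
Y=\mu+\sigma\xi,
\end{equation}
where $\mu$ is an unknown element of a finite-dimensional Euclidean space, $\xi$ is a standard Gaussian vector in this space, and $\sigma>0$ is known. The risk of an estimator $\tilde\mu(Y)$ is
\[
R(\tilde\mu,\mu)=\E_\mu\|\tilde\mu(Y)-\mu\|^2 .
\]
A family of estimators $\hat\mu^h$, $h\in\HH$, has the oracle risk
\[
r^{\HH}(\mu)=\inf_{h\in\HH}R(\hat\mu^h,\mu).
\]
The aggregation problem is to construct, from the same observation $Y$, an estimator satisfying the oracle inequality
\begin{equation}\label{oracle}
R(\tilde\mu,\mu)\le r^{\HH}(\mu)+\Delta(\mu)\quad\text{for all }\mu
\end{equation}
with a remainder $\Delta$ as small as possible.

This problem is well understood for linear estimators. Our subject is the penalized least squares estimators
\begin{equation}\label{pen}
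\hat\mu(Y)=\arg\min_{B}\Bigl\{\tfrac12\|Y-B\|^2+\mathrm{pen}(B)\Bigr\}
\end{equation}
with convex penalties. They are $1$-Lipschitz in $Y$ and admit unbiased risk estimates, so one might expect the linear theory to carry over.

We work in the space $\Sym$ of real symmetric $N\times N$ matrices, $N\ge2$, with $\langle B,B'\rangle=\operatorname{tr}BB'$. Thus $\|\cdot\|$ is the Frobenius norm, and the entries $\xi_{ij}$, $i\le j$, are independent, with variance $1$ on the diagonal and $1/2$ off it. If $Y=\sum_i\lambda_iu_iu_i^\top$ is the spectral decomposition, with $\lambda_1\ge\dots\ge\lambda_N$, then a function $h:\mathbb R\to\mathbb R$ defines the spectral smoother
\[
\hat\mu^h(Y)=h(Y)=\sum_{i=1}^Nh(\lambda_i)u_iu_i^\top .
\]

\begin{definition}\label{def}
A shrinkage function is an odd Lipschitz function $h$ whose right derivative $h'$ satisfies
\begin{itemize}
\item $h'(x)\in[0,1]$ for all $x\ge0$,
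\item $h'$ is nondecreasing on $[0,\infty)$.
\end{itemize}
A set $\HH$ of shrinkage functions is ordered if, for any $h,g\in\HH$, either $h'\ge g'$ on all of $[0,\infty)$ or $h'\le g'$ on all of $[0,\infty)$.
\end{definition}

These are the usual three conditions on ordered multipliers \cite{K,CGK}, imposed on the slopes $h'$. The basis in which the shrinkage acts now depends on the data. Here are two examples.

\medskip\noindent
\textbf{Singular value thresholding.} Let $\mathrm{pen}(B)=\tau\|B\|_*$, where $\|B\|_*$ is the sum of the singular values of $B$. Then \eqref{pen} equals $h_\tau(Y)$ with
\[
h_\tau(x)=\operatorname{sign}(x)(|x|-\tau)_+,\qquad \tau\in[0,\infty],\qquad h_\infty=0 .
\]
This family is ordered. Its asymptotic minimax risk over matrices of bounded rank was found in \cite{DG}, and choosing $\tau$ by unbiased risk estimation was proposed in \cite{CST}.

\medskip\noindent
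\textbf{Spectral elastic net.} For a fixed $\alpha\in[0,1]$, the penalties $\tau[\alpha\|B\|_*+(1-\alpha)\|B\|^2/2]$, $\tau\ge0$, give the ordered family $h_{\alpha\tau}/[1+(1-\alpha)\tau]$. The case $\alpha=0$ is linear shrinkage.

\medskip
Most aggregation methods rely on Stein's unbiased risk estimate \cite{St}
\begin{equation}\label{sure}
\bar r(Y,\hat\mu)=\|Y-\hat\mu(Y)\|^2+2\sigma^2\dv\hat\mu(Y)-\sigma^2n,
\end{equation}
where $n$ is the dimension of the space. For ordered linear smoothers, Kneip \cite{K} proved that the minimizer of \eqref{sure} satisfies \eqref{oracle} with $\Delta=C\sigma^2(1+r^\HH(\mu)/\sigma^2)^{1/2}$. Here and below $c$ and $C$ are positive universal constants. Chernousova, Golubev and Krymova \cite{CGK} showed, under a regularity condition on the family, that exponential weighting replaces the square root by a logarithm. Under structural conditions, exponential weighting also aggregates $M$ linear estimators at the price $C\sigma^2\log M$ \cite{LB,DS}.

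The strongest results of this kind concern $Q$-aggregation \cite{R,DRZ}. For a probability vector $w$ on a finite set $\HH$, let $\hat\mu^w=\sum_hw^h\hat\mu^h$, and put
\begin{equation}\label{Q}
\bar\mu=\hat\mu^{\bar w},\qquad
\bar w\in\arg\min_w\biggl\{\sum_{h\in\HH}w^h\bar r(Y,\hat\mu^h)-\frac12\sum_{h\in\HH}w^h\|\hat\mu^h-\hat\mu^w\|^2\biggr\}.
\end{equation}
The criterion is the sum of $\|\hat\mu^w\|^2/2$ and a linear function of $w$, so this is a convex quadratic program.

\begin{theorem}[Bellec \cite{B18}; Bellec and Yang \cite{BY}]\label{known}
For $M\ge2$ affine estimators whose linear parts have operator norm at most $1$, the estimator $\bar\mu$ satisfies \eqref{oracle} with $\Delta=C\sigma^2\log M$. For ordered linear smoothers it satisfies \eqref{oracle} with $\Delta=C\sigma^2$.
\end{theorem}

Bellec \cite{B18} asked whether the dependence between the estimators and the data used to aggregate them raises the price of aggregation. By Theorem \ref{known}, it does not in the affine case. Much less is known for nonlinear estimators. The bounds for the Lasso path in \cite{B16} have remainders that grow with the sparsity. Bellec and Zhang \cite{BZ} treat $M$ Lipschitz estimators, with remainders that grow with $M$ and with the size of the Jacobians. They point out that the logarithmic bounds in the linear case rest on the concentration of quadratic forms. These results leave open whether a better method could aggregate the estimators \eqref{pen} at a logarithmic price.

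Our first theorem shows that no method can, even for two values of the same tuning parameter.

\begin{theorem}\label{lower}
There are universal constants $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, $\tau=\sigma(\sqrt{2N}-1/4)$ and $\HH=\{h_\tau,h_\infty\}$. For any estimator $\tilde\mu$ there is a matrix $\mu\in\Sym$ of rank one such that $r^\HH(\mu)\le\|\mu\|^2\le\sigma^2N/2$ and
\[
R(\tilde\mu,\mu)\ge r^\HH(\mu)+c\sigma^2N^{1/4}.
\]
\end{theorem}

The second theorem shows that the same order suffices for every ordered family.

\begin{theorem}\label{upper}
Let $\HH$ be any finite ordered set of shrinkage functions. Then the estimator \eqref{Q} satisfies, for all $\mu\in\Sym$,
\[
R(\bar\mu,\mu)\le r^\HH(\mu)+C\sigma^2N^{1/4},
\]
where $C$ is a universal constant.
\end{theorem}

The lower bound grows further with the number of penalties.

\begin{theorem}\label{many}
Let $N$ and $\tau$ be as in Theorem \ref{lower}, and let $k\ge1$. Consider the model \eqref{model} in $(\Sym)^k$ and the family $\HH$ of the $M=2^k$ estimators \eqref{pen} with the penalties $\sum_{j=1}^k\tau_j\|B_j\|_*$, $\tau_j\in\{\tau,\infty\}$. For any estimator $\tilde\mu$ there is $\mu$ such that $r^\HH(\mu)\le\sigma^2kN/2$ and
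\[
R(\tilde\mu,\mu)-r^\HH(\mu)\ge c\sigma^2kN^{1/4}\ge c\sigma^2\biggl[\frac{r^\HH(\mu)}{\sigma^2}\biggr]^{1/4}(\log_2M)^{3/4}.
\]
\end{theorem}

\noindent
\textbf{Remark 1.} The two bounds determine the price of tuning the nuclear norm penalty. For $N\ge N_0$,
\[
c\sigma^2N^{1/4}\le\inf_{\tilde\mu}\sup_{\mu\in\Sym}\Bigl\{R(\tilde\mu,\mu)-\inf_{0\le\tau\le\infty}R(\hat\mu^{h_\tau},\mu)\Bigr\}\le C\sigma^2N^{1/4}.
\]
To pass to the continuous family, take increasing finite grids with a dense union. The corresponding aggregates are bounded in norm by $\|Y\|$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge almost everywhere. The limit satisfies the upper bound by convexity, Fatou's lemma and the continuity of the risk in $\tau$.

\medskip\noindent
\textbf{Remark 2.} In Theorem \ref{lower} the estimator $\tilde\mu$ is arbitrary; it need not be a combination of the candidates. Hence, for convex penalties, \eqref{oracle} cannot hold with a remainder that is polylogarithmic in $M$, $n$ and $r^\HH(\mu)/\sigma^2$. A remainder of Kneip's type, $C\sigma^2(1+r^\HH(\mu)/\sigma^2)^\beta$, requires $\beta\ge1/4$. For ordered spectral smoothers, Theorem \ref{upper} gives $\beta=1/4$ whenever $r^\HH(\mu)\ge c\sigma^2N$.

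\medskip\noindent
\textbf{Remark 3.} Theorem \ref{upper} assumes nothing about the rank or the spectrum of $\mu$. The oracle risk may be of order $\sigma^2N^2$, in which case a square-root remainder would be of order $\sigma^2N$.

\medskip\noindent
\textbf{Remark 4.} Like \cite{K,CGK}, we consider only oracle inequalities with leading constant one. The matching upper bound is proved for ordered spectral smoothers of symmetric matrices. We do not claim that Theorem \ref{many} is sharp over all convex penalties.

\section{Proofs}

By rescaling we assume that $\sigma=1$. The exponent $1/4$ comes from the edge of the spectrum: about $N^{1/4}$ eigenvalues of $\xi$ lie within a unit distance of $\sqrt{2N}$.

For the lower bound we use two priors on rank-one matrices, both just below the threshold at which an eigenvalue separates from the bulk \cite{BBP}. Under the stronger prior, soft thresholding improves on the zero estimator by $cN^{1/4}$. Under the weaker one, any estimator that competes with zero must be small. The two laws of $Y$ are too close for one estimator to do well under both. The likelihood ratio of this model has been studied extensively, see, e.g., \cite{BL,PWBM,La}. The second moment bound and the representation of the posterior by conditioned Gaussian variables used below are standard tools in this area.

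For the upper bound we start from the basic inequality for $Q$-aggregation in \cite{B18} and chain along the ordered family, as in \cite{BY}. For a linear map $g$ one has $\|\nabla g\|^2_\HS\le\E_\mu\|g(Y)\|^2$, where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. This fails for nonlinear maps. Our substitute is the bound
\[
\|\nabla g(Y)\|_\HS\le CN^{1/7}\bigl(1+\|g(Y)\|\bigr)^{6/7}
\]
for differences of ordered smoothers. It holds with high probability, whatever $\mu$ is, because the eigenvalues of $Y$ repel each other.

\subsection{Auxiliary facts}

Put
\[
b=\sqrt{2N},\qquad D=\sqrt{2b}=(8N)^{1/4},\qquad \rho(x)=\frac1\pi\sqrt{(b^2-x^2)_+}.
\]
Then $\int\rho=N$, and
\begin{equation}\label{edge}
\rho(b-y)=\frac D\pi\sqrt{y\Bigl(1-\frac y{2b}\Bigr)_+},\qquad y\ge0 .
\end{equation}
Let $\Omega$ be the set of matrices in $\Sym$ whose eigenvalues satisfy
\[
\max_i|\lambda_i|\le b+\frac12,\qquad
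\sup_x\Bigl|\#\{i:\lambda_i>x\}-\int_x^\infty\rho\Bigr|\le N^{1/10}.
\]

\begin{lemma}\label{rigid}
For every $k\ge1$ there is $C_k$ such that $\PP\{\xi\notin\Omega\}\le C_kN^{-k}$.
\end{lemma}

This is a weak form of Theorems 2.1(iii) and 2.2 of Erd\H os, Yau and Yin \cite{EYY}. Their normalization puts the edge at $\sqrt{2(N+1)}$, which changes the counting function only by $O(1)$. Integrating by parts, we get on $\Omega$, for any function $f$ that is Lipschitz on $[-b-1/2,b+1/2]$,
\begin{equation}\label{lin}
\Bigl|\sum_if(\lambda_i)-\int f\rho\Bigr|\le N^{1/10}\int_{-b-1/2}^{b+1/2}|f'| .
\end{equation}

The next two lemmas serve the lower bound. In them $A>1$ is fixed, $N\to\infty$, and all error terms are uniform in $a,a'\in[1,A]$. Let $x$ be uniform on the unit sphere of $\mathbb R^N$ and independent of $\xi$, and let
\[
\mu=\theta_axx^\top,\qquad \theta_a=\frac{b-aD}2 .
\]
Then $\|\mu\|^2=\theta_a^2\le N/2$. Denote by $\PP_a$ and $\E_a$ the corresponding law of $(\mu,Y)$ and its expectation. The density of $Y$ with respect to the law of $\xi$ and the posterior mean are
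\[
\Lambda_a(Y)=\E_x\exp\bigl(\theta_ax^\top Yx-\theta_a^2/2\bigr),\qquad
m_a(Y)=\E_a[\mu\,|\,Y]=\nabla\log\Lambda_a(Y).
\]
The even moments of $x_1$ do not exceed those of $\mathcal N(0,1/N)$, and $2\theta_a^2/N=(1-2a/D)^2$. Hence
\[
\E\Lambda_a^2(\xi)=\E\exp(\theta_a^2x_1^2)\le(1-2\theta_a^2/N)^{-1/2}\le\sqrt D .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{rigid},
\begin{equation}\label{bad}
\PP_a\{Y\notin\Omega\}=O(N^{-k})\quad\text{for every }k.
\end{equation}
Since $\|m_a\|\le\sqrt N$ and $\|h_\tau(Y)\|\le\|Y\|$, the event $\{Y\notin\Omega\}$ contributes $o(1)$ to all moments of these quantities.

\begin{lemma}\label{post}
Let $\tau=b-1/4$. Uniformly in $Y\in\Omega$,
\begin{align}
\langle m_a(Y),m_{a'}(Y)\rangle&=\frac D{4(a+a')}+o(D),\label{mm}\\
2\langle h_\tau(Y),m_1(Y)\rangle-\|h_\tau(Y)\|^2&\ge10^{-3}D+o(D).\label{gain}
\end{align}
\end{lemma}

\begin{proof}
Put $z=b+a^2$ and $s_i=s_i(a)=1/[2(z-\lambda_i)]$, so that $0<s_i\le1$ on $\Omega$. We use the integrals
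\[
\int\frac{\rho(u)\,du}{z-u}=z-\sqrt{z^2-b^2},\qquad
\int_0^\infty\frac{\sqrt y\,dy}{(a^2+y)(a'^2+y)}=\frac\pi{a+a'} .
\]
Together with \eqref{edge}, \eqref{lin} and dominated convergence, they give
\begin{equation}\label{ss}
\sum_is_i(a)=\theta_a+O(N^{1/10}),\qquad
\sum_is_i(a)s_i(a')=\frac D{4(a+a')}+o(D).
\end{equation}

Let $v_i=\sqrt{\theta_a}\,\langle x,u_i\rangle$. Given $Y$, the vector $v$ has density proportional to $\exp[-\sum_iv_i^2/(2s_i)]$ on the sphere $\|v\|^2=\theta_a$. It is therefore distributed as a vector of independent $\mathcal N(0,s_i)$ variables whose sum of squares $S$ is conditioned to equal $\theta_a$. Let $q$ be the density of $S$, and let $q_i$ be the density of $S+s_i\chi^2_2$ with an independent $\chi_2^2$ variable. Size-biasing turns $\chi_1^2$ into $\chi_3^2$. Using also the symmetry under changes of signs, we obtain
\[
m_a(Y)=\sum_is_i\,\frac{q_i(\theta_a)}{q(\theta_a)}\,u_iu_i^\top .
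\]

Put $\kappa^2=\operatorname{Var}S=2\sum_is_i^2$. By \eqref{ss}, $\kappa$ is of order $N^{1/8}$ and $\E S-\theta_a=o(\kappa)$. Since $s_i\le1$, the characteristic functions of $(S-\theta_a)/\kappa$ and $(S+s_i\chi_2^2-\theta_a)/\kappa$ converge to $e^{-u^2/2}$ at each $u$, uniformly in $i$, $a$ and $Y\in\Omega$. As soon as $\kappa^2\ge8$, their moduli are at most
\[
\prod_j\bigl(1+4s_j^2u^2/\kappa^2\bigr)^{-1/4}\le(1+u^2/2)^{-1},
\]
because $\log(1+4yu^2)\ge8y\log(1+u^2/2)$ for $0\le y\le1/8$. By Fourier inversion, $\kappa q(\theta_a)$ and $\kappa q_i(\theta_a)$ converge uniformly to $(2\pi)^{-1/2}$. Thus
\[
m_a(Y)=\sum_i(1+o(1))\,s_i(a)\,u_iu_i^\top,
\]
and \eqref{mm} follows from \eqref{ss}.

To prove \eqref{gain}, let $t=1/4$. There are $O(D)$ eigenvalues below $-\tau$, and $s_i\le1/b$ for each of them. They contribute $o(D)$ to the inner product. Both edges contribute to $\|h_\tau(Y)\|^2$. By \eqref{edge} and \eqref{lin}, the left-hand side of \eqref{gain} therefore equals, up to $o(D)$,
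\begin{multline*}
\frac D\pi\int_0^t\biggl[\frac{t-y}{1+y}-2(t-y)^2\biggr]\sqrt y\,dy
\ge\frac D\pi\,t^{5/2}\biggl[\frac4{15(1+t)}-\frac{32t}{105}\biggr]\\
=\frac D{32\pi}\cdot\frac{72}{525}>10^{-3}D. \qedhere
\end{multline*}
\end{proof}

By \eqref{mm}, the ratio $\|m_1\|^2/\|m_A\|^2$ is close to $A$. The likelihood ratio $\Lambda_1/\Lambda_A$ is typically much smaller than that. We prove this by differentiating in the signal strength, as in the identities relating information to estimation error \cite{GSV}.

\begin{lemma}\label{lr}
$\PP_1\{\Lambda_1(Y)>eA^{3/4}\Lambda_A(Y)\}\le A^{-1/4}+o(1)$.
\end{lemma}

\begin{proof}
Let $L=\log(\Lambda_1/\Lambda_A)$, so that $\nabla L=m_1-m_A$. Let $u=\frac14\log A$, and let $\varphi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,u]$ and to $1$ on $[u+1,\infty)$. Put
\[
F(a)=\E\,\varphi\Bigl(L(\theta_axx^\top+\xi)-\frac12\log\frac Aa\Bigr).
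\]
Since $d\theta_a/da=-D/2$ and $\E_a[xx^\top|\,Y]=m_a/\theta_a$, we have
\[
F'(a)=\E_a\,\varphi'\Bigl(L(Y)-\frac12\log\frac Aa\Bigr)
\biggl[\frac1{2a}-\frac D{2\theta_a}\langle m_1-m_A,m_a\rangle\biggr].
\]
Now $D^2/\theta_a\to4$. By \eqref{mm}, on $\Omega$ the expression in square brackets equals
\[
\frac1{2a}-\frac1{2(1+a)}+\frac1{2(A+a)}+o(1),
\]
which is positive for large $N$. In view of \eqref{bad}, $F(1)\le F(A)+o(1)$. The probability in the lemma is at most $F(1)$. Finally, $\E_Ae^L=1$, so $F(A)\le\PP_A\{L>u\}\le e^{-u}$ by Markov's inequality.
\end{proof}

We turn to the facts needed for the upper bound. From here to the end of this subsection, $\mu\in\Sym$ is fixed and arbitrary. Let $\ell=\lceil N^{1/7}\rceil$, and let $\Gamma$ be the closed set of matrices whose eigenvalues satisfy
\begin{equation}\label{gap}
\lambda_i-\lambda_j\ge c_0(j-i)N^{-1/6}j^{-1/3}\quad\text{whenever } j-i\ge\ell .
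\end{equation}

\begin{lemma}\label{gaps}
If the universal constant $c_0>0$ is small enough, then $\PP\{\mu+\xi\notin\Gamma\}\le C_kN^{-k}$ for all $k\ge1$ and $\mu\in\Sym$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $F(x)=\int_x^\infty\rho$. Then $\rho^3\le C\sqrt N\,F$. For $x\ge0$ this follows from \eqref{edge}, and for $x<0$ from $F(x)\ge N/2$. On $\Omega$ we have $|F(\lambda_i)-i|\le N^{1/10}+1$. Hence, for $j-i\ge\ell$,
\[
\frac{j-i}2\le F(\lambda_j)-F(\lambda_i)\le CN^{1/6}j^{1/3}(\lambda_i-\lambda_j).
\]
So $\Omega$ lies in the interior of $\Gamma$ if $c_0$ is small.

It remains to see that adding $\mu$ stochastically increases all the gaps. This comparison is known, see Mangoubi and Vishnoi \cite[Lemma 4.2]{MV}, and we recall the argument. If $\nu$ has distinct eigenvalues, then the eigenvalues of $\nu+\xi$ are distributed as the solution at time $1$ of Dyson's equations
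\[
d\lambda_i=dW_i+\frac12\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}
\]
started from the spectrum of $\nu$. Here the $W_i$ are independent Brownian motions. These equations have a unique strong solution, whose coordinates never collide \cite[Section 4.3.1]{AGZ}. The drift of the gap $y_i=\lambda_i-\lambda_{i+1}$ is
\[
\frac1{y_i}-\frac12\sum_{j\ne i,i+1}\frac{y_i}{(\lambda_i-\lambda_j)(\lambda_{i+1}-\lambda_j)},
\]
which is nondecreasing in every $y_k$ with $k\ne i$. Drive two solutions by the same Brownian motions. The difference of their gap vectors solves a linear ordinary differential equation whose matrix is continuous in time and nonnegative off the diagonal. Such an equation preserves the nonnegative orthant.

By orthogonal invariance we may take $\mu$ diagonal with nonincreasing entries. Let $\nu_\epsilon=-\epsilon\operatorname{diag}(1,\dots,N)$ with $\epsilon>0$. The comparison gives
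\[
\PP\{\mu+\nu_\epsilon+\xi\in\Gamma\}\ge\PP\{\nu_\epsilon+\xi\in\Gamma\}.
\]
Let $\epsilon\to0$. Since $\Gamma$ is closed and its interior contains $\Omega$, we get $\PP\{\mu+\xi\in\Gamma\}\ge\PP\{\xi\in\Omega\}$.
\end{proof}

Let $\GG$ be the set of differences $g=h-\tilde h$ of shrinkage functions with $h'\ge\tilde h'$ on $[0,\infty)$. Every $g\in\GG$ is odd, nondecreasing and $1$-Lipschitz. We use two standard facts, which hold both for $g$ and for its positive part (see \cite{Bh}). The map $Y\mapsto g(Y)$ is $1$-Lipschitz in the Frobenius norm. For almost all $Y$, its Jacobian $\nabla g(Y)$ is a self-adjoint operator on $\Sym$ with the eigenvalues
\[
d_{ij}=\frac{g(\lambda_i)-g(\lambda_j)}{\lambda_i-\lambda_j}\quad(i<j),\qquad d_{ii}=g'(\lambda_i).
\]
In particular, $d_{ij}\in[0,1]$ and $\dv g(Y)=\sum_{i\le j}d_{ij}\ge0$. Put
\[
Z(g)=\langle\xi,g(Y)\rangle-\dv g(Y),\qquad p=40,\qquad |X|_p=(\E|X|^p)^{1/p}.
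\]

\begin{lemma}\label{jac}
If $g\in\GG$ and $\E_\mu\|g(Y)\|^2\le t^2$ with $t\ge0$, then
\[
|Z(g)|_p\le C\bigl[t+N^{1/7}(1+t)^{6/7}\bigr].
\]
\end{lemma}

\begin{proof}
Let $f=\max(g,0)$, so that $g(Y)=f(Y)-f(-Y)$. The derivative $f'$ takes values in $[0,1]$ and has total variation at most $2$ on $\mathbb R$. Let $d_{ij}$ be the divided differences of $f$, and put $f_i=f(\lambda_i)$ and $U=\|f(Y)\|$. We claim that for $Y\in\Gamma$
\begin{equation}\label{hs}
\sum_{i\le j}d_{ij}^2\le CN^{2/7}(1+U)^{12/7}.
\end{equation}

Consider first the pairs with $j-i\ge\ell$. The sequence $f_i\ge0$ is nonincreasing, so $f_i\le U/\sqrt i$. By \eqref{gap},
\[
d_{ij}\le CN^{1/6}j^{1/3}\,\frac{f_i-f_j}{j-i}.
\]
Fix $k\in\{1,2,4,\dots\}$, restrict $j$ to $(k,2k]$, and put $\eta_k=N^{1/6}Uk^{-7/6}$. The pairs with $i\le k/2$ contribute at most
\[
Ck\cdot N^{1/3}k^{-4/3}\sum_if_i^2=Ck^2\eta_k^2 .
\]
For $i>k/2$ we have $f_i\le\alpha:=U\sqrt{2/k}$. For each $m\ge1$, telescoping gives $\sum_{i>k/2}(f_i-f_{i+m})\le m\alpha$, and hence $\sum_{i>k/2}(f_i-f_{i+m})^{7/4}\le m\alpha^{7/4}$. Since $d_{ij}^2\le d_{ij}^{7/4}$, these pairs contribute at most
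\[
C\bigl(N^{1/6}k^{1/3}\alpha\bigr)^{7/4}\sum_{m\le2k}m^{-3/4}\le Ck^2\eta_k^{7/4}.
\]
The whole block contains at most $2k^2$ pairs, so its contribution is at most
\[
Ck^2\min\{1,\eta_k^{7/4}\}=Ck^2\min\{1,(k_0/k)^{49/24}\},\qquad k_0=N^{1/7}U^{6/7}.
\]
As $49/24>2$, summation over dyadic $k$ yields
\begin{equation}\label{far}
\sum_{j-i\ge\ell}d_{ij}^2\le Ck_0^2=CN^{2/7}U^{12/7}.
\end{equation}

Now let $0\le j-i<\ell$. At most $2\ell^2$ such pairs have $i>N-2\ell$. For the others, $d_{ij}$ and $d_{i,j+\ell}$ both lie between the infimum and the supremum of $f'$ on $[\lambda_{i+2\ell},\lambda_i]$. Thus $d_{ij}\le d_{i,j+\ell}+\omega_i$, where $\omega_i$ is the variation of $f'$ on this interval. We have $\omega_i\le2$ and $\sum_i\omega_i\le4\ell$. Therefore
\[
\sum_{0\le j-i<\ell}d_{ij}^2\le2\sum_{j-i\ge\ell}d_{ij}^2+18\ell^2 ,
\]
which together with \eqref{far} proves \eqref{hs}.

Applying \eqref{hs} to $Y$ and $-Y$, we get
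\[
\|\nabla g(Y)\|_\HS\le CN^{1/7}(1+\|g(Y)\|)^{6/7}\quad\text{if }Y,-Y\in\Gamma.
\]
By Lemma \ref{gaps}, this condition fails with probability at most $CN^{-p}$, and $\|\nabla g(Y)\|_\HS\le N$ always. Since $\|g(Y)\|$ is $1$-Lipschitz in $\xi$, Gaussian concentration gives $\bigl|\|g(Y)\|\bigr|_p\le t+C$. We conclude by Meyer's inequality for the Gaussian divergence \cite[Proposition 1.5.4]{Nu}. It states that, with a constant $C_p$ independent of the dimension,
\[
|Z(g)|_p\le C_p\Bigl(\bigl|\|g(Y)\|\bigr|_p+\bigl|\|\nabla g(Y)\|_\HS\bigr|_p\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{chain}
Let $g_0=0,g_1,\dots,g_m$ be such that $g_l-g_k\in\GG$ for all $k\le l$. Then
\[
\E_\mu\max_k\Bigl\{2|Z(g_k)|-\frac12\|g_k(Y)\|^2\Bigr\}\le CN^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $S=\|\mu\|_\op+2\sqrt N$, and for $g\in\GG$ let
\[
V(g)=\E_\mu\|g(Y)\|^2+\frac{g(S)^2}N .
\]
For $k\le l$ we have $(g_l-g_k)^2\le g_l^2-g_k^2$ pointwise. Hence $\|g_k(Y)\|$ and $V(g_k)$ are nondecreasing in $k$, and
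\begin{equation}\label{super}
V(g_l-g_k)\le V(g_l)-V(g_k).
\end{equation}
Next, $g(S)\le g(\|Y\|_\op)+2\sqrt N+\|\xi\|_\op$, where $g(\|Y\|_\op)\le\|g(Y)\|$ and $\E\|\xi\|_\op\le C\sqrt N$. Therefore
\begin{equation}\label{VE}
V(g)\le3\E_\mu\|g(Y)\|^2+C .
\end{equation}
If $\xi\in\Omega$, then $\|\xi\|_\op\le2\sqrt N$ and $\|Y\|_\op\le S$, so that
\begin{equation}\label{small}
\|\xi\|\,\|g(Y)\|\le2N\cdot\sqrt N\,g(S)\le2N^2\sqrt{V(g)} .
\end{equation}

\emph{Chaining.} For $t\ge N^{1/8}$ put $T_t=\max\{|Z(g_k)|:V(g_k)<t^2\}$. We show that
\begin{equation}\label{T}
|T_t|_p\le CN^{1/8}t .
\end{equation}
Let $J$ be the least integer with $2^{-J}t\le N^{-2}$. Then $4^J\le4t^2N^4\le4t^{34}$. For $0\le j\le J$, split $[0,t^2)$ into $4^j$ equal half-open intervals, and group the indices $k$ according to the interval that contains $V(g_k)$. Let $\pi_j(k)$ be the first index in the group of $k$; in particular, $\pi_0(k)=0$. At level $j\ge1$ there are at most $4^j$ distinct increments $g_{\pi_j(k)}-g_{\pi_{j-1}(k)}$. They belong to $\GG$, and by \eqref{super} they satisfy $V\le4^{1-j}t^2$.

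To control the last increment $g=g_k-g_{\pi_J(k)}$, let $\bar g$ be the difference between the last and the first function in the level-$J$ group of $k$. Both $g$ and $\bar g-g$ belong to $\GG$. Hence $\|g(Y)\|\le\|\bar g(Y)\|$ and $0\le\dv g(Y)\le\dv\bar g(Y)$, which gives
\[
|Z(g)|\le2\|\xi\|\,\|\bar g(Y)\|+|Z(\bar g)| .
\]
There are at most $4^J$ functions $\bar g$, and $V(\bar g)\le4^{-J}t^2\le N^{-4}$. Let $g^*$ be the last $g_k$ with $V(g_k)<t^2$. By \eqref{small}, every $\bar g$ satisfies
\[
\|\xi\|\,\|\bar g(Y)\|\le2+\mathbf 1\{\xi\notin\Omega\}\,\|\xi\|\,\|g^*(Y)\| .
\]
The $L^p$ norm of the right-hand side is at most $Ct$, by H\"older's inequality, Lemma \ref{rigid} and Gaussian concentration.

The $L^p$ norm of a maximum of $4^j$ variables is at most $4^{j/p}$ times the largest of their norms. So Lemma \ref{jac} yields
\begin{align*}
|T_t|_p&\le Ct+C\sum_{j=1}^J4^{j/p}\Bigl[2^{-j}t+N^{1/7}(2^{-j}t)^{6/7}+N^{1/7}\Bigr]\\
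&\le C\bigl[t+N^{1/7}t^{6/7}+N^{1/7}t^{34/40}\bigr].
\end{align*}
Since $34/40<6/7$ and $N^{1/7}t^{-1/7}\le N^{1/8}$, this proves \eqref{T}.

\emph{Peeling.} Let $t_j=2^jN^{1/8}$. The indices with $V(g_k)<t_0^2$ contribute at most $2\E T_{t_0}\le CN^{1/4}$. For $j\ge1$ consider the indices with $t_{j-1}^2\le V(g_k)<t_j^2$, if there are any, and let $U_j=\|g_k(Y)\|$ for the first of them. By Gaussian concentration, $\zeta_j=U_j-\E U_j$ satisfies $|\zeta_j^2|_p\le C$. By \eqref{VE},
\[
U_j^2\ge\tfrac12(\E U_j)^2-\zeta_j^2\ge t_j^2/24-C-\zeta_j^2 .
\]
Thus the maximum over these indices is at most $X_j-t_j^2/48$, where $X_j=2T_{t_j}+\zeta_j^2/2+C$. By \eqref{T}, $|X_j|_p\le C2^jN^{1/4}$. Finally, $(X-u)_+\le X^p/u^{p-1}$ for $X\ge0$ and $u>0$, so
\[
\sum_{j\ge1}\E\bigl(X_j-t_j^2/48\bigr)_+\le CN^{1/4}\sum_{j\ge1}2^{-j(p-2)}\le CN^{1/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{lower} and \ref{many}}

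Let $\tilde\mu$ be an estimator in $\Sym$. Projecting it onto the ball of radius $\sqrt N$ does not increase its loss under our priors, so we may assume that it is bounded. Its average excess risks over $h_\tau(Y)$ under $\PP_1$ and over zero under $\PP_A$ are
\begin{align*}
\Delta_1&=\E_1\|\tilde\mu-\mu\|^2-\E_1\|h_\tau(Y)-\mu\|^2,\\
\Delta_A&=\E_A\|\tilde\mu-\mu\|^2-\E_A\|\mu\|^2 .
\end{align*}
None of the error terms below depends on $\tilde\mu$.

Conditioning on $Y$ gives $\Delta_A=\E_A\|\tilde\mu-m_A\|^2-\E_A\|m_A\|^2$. By \eqref{mm} and \eqref{bad},
\begin{equation}\label{norm}
\E_A\|\tilde\mu\|^2\le2\Delta_A+4\E_A\|m_A\|^2=2\Delta_A+\frac D{2A}+o(D).
\end{equation}
In the same way, \eqref{gain} gives
\begin{equation}\label{d1}
\Delta_1\ge10^{-3}D+o(D)-\E_1\bigl[2\langle\tilde\mu,m_1\rangle-\|\tilde\mu\|^2\bigr].
\end{equation}
Let $\mathcal B=\{\Lambda_1(Y)\le eA^{3/4}\Lambda_A(Y)\}$. Outside $\mathcal B$ we bound the expression in square brackets by $\|m_1\|^2$. On $\mathcal B$ we bound it by $A^{-1/8}\|m_1\|^2+A^{1/8}\|\tilde\mu\|^2$ and change the measure in the second term. Since $\|m_1\|^2=D/8+o(D)$ on $\Omega$, Lemma \ref{lr} and \eqref{norm} yield
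\begin{align*}
\E_1\bigl[2\langle\tilde\mu,m_1\rangle-\|\tilde\mu\|^2\bigr]
&\le\frac D8\bigl(A^{-1/4}+A^{-1/8}\bigr)+eA^{7/8}\E_A\|\tilde\mu\|^2+o(D)\\
&\le2A^{-1/8}D+2eA^{7/8}\Delta_A+o(D).
\end{align*}
Substituting this in \eqref{d1}, we arrive at
\[
\Delta_1+2eA^{7/8}\Delta_A\ge\bigl(10^{-3}-2A^{-1/8}+o(1)\bigr)D .
\]
Fix $A=4000^8$ and put $\gamma=(1+2eA^{7/8})^{-1}$. Then, for all $N\ge N_0$ and all estimators,
\begin{equation}\label{bayes}
\gamma\Delta_1+(1-\gamma)\Delta_A\ge cN^{1/4}.
\end{equation}
Both $R(\hat\mu^{h_\tau},\mu)$ and $\|\mu\|^2$ are at least $r^\HH(\mu)$. Hence the average of $R(\tilde\mu,\mu)-r^\HH(\mu)$ under $\gamma\PP_1+(1-\gamma)\PP_A$ is at least $cN^{1/4}$. This prior is supported on rank-one matrices with $\|\mu\|^2\le N/2$, and Theorem \ref{lower} follows.

For Theorem \ref{many}, draw independent labels $a_1,\dots,a_k\in\{1,A\}$ with probabilities $\gamma$ and $1-\gamma$. Given the labels, draw the blocks $(\mu_j,Y_j)$ independently from $\PP_{a_j}$. For each value of the labels, $r^\HH(\mu)$ is at most the risk of the candidate with $\tau_j=\tau$ when $a_j=1$ and $\tau_j=\infty$ when $a_j=A$. The blocks other than the $j$th are independent of $(a_j,\mu_j,Y_j)$. By Jensen's inequality, averaging the $j$th component of $\tilde\mu$ over them does not increase its Bayes risk. So \eqref{bayes} applies to each component, and summation over $j$ gives an average excess risk of at least $ckN^{1/4}$. On the support of the prior, $r^\HH(\mu)\le\|\mu\|^2\le kN/2$. Since $k=\log_2M$, this also gives the last inequality of the theorem. \hfill$\blacksquare$

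\subsection{Proof of Theorem \ref{upper}}

Let $h^*\in\HH$ attain the oracle risk. We first recall the basic inequality of \cite[Proposition 3.2]{B18}, whose derivation does not use linearity. By \eqref{sure},
\[
\bar r(Y,\hat\mu^h)=\|\hat\mu^h-\mu\|^2-2Z(h)+K,
\]
where $K$ does not depend on $h$. Therefore the criterion in \eqref{Q} equals
\[
Q(w)=\|\hat\mu^w-\mu\|^2+\frac12\sum_hw^h\|\hat\mu^h-\hat\mu^w\|^2-2\sum_hw^hZ(h)+K .
\]
Let $w^*$ be the unit mass at $h^*$. Since $Q(w)-\|\hat\mu^w\|^2/2$ is affine on the simplex, the optimality of $\bar w$ implies $Q(w^*)\ge Q(\bar w)+\|\bar\mu-\hat\mu^{h^*}\|^2/2$. Also,
\[
\sum_h\bar w^h\|\hat\mu^h-\bar\mu\|^2+\|\bar\mu-\hat\mu^{h^*}\|^2=\sum_h\bar w^h\|\hat\mu^h-\hat\mu^{h^*}\|^2 .
\]
Combining these relations, we obtain
\[
\|\bar\mu-\mu\|^2-\|\hat\mu^{h^*}-\mu\|^2\le\max_{h\in\HH}\Bigl\{2Z(h-h^*)-\frac12\|h(Y)-h^*(Y)\|^2\Bigr\}.
\]

The differences $h-h^*$, for $h$ above $h^*$ in the order of Definition \ref{def}, form a sequence as in Lemma \ref{chain}. So do the differences $h^*-h$ for $h$ below $h^*$. Both sequences start from zero, so the two maxima in that lemma are nonnegative, and their sum bounds the right-hand side of the last display. Taking expectations, we get $R(\bar\mu,\mu)\le r^\HH(\mu)+CN^{1/4}$. \hfill$\blacksquare$

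\end{document}
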